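# The K-functional between row and column spaces for all exponents, and a pointwise Khintchine inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pisier computed the K-functional between row and column spaces over $L_\infty$, and over weak $L_p$ with $p>2$. We give one formula for the couple $(L_{p_0,q_0}(R),L_{p_1,q_1}(C))$ for all Lorentz exponents with $p_0,p_1\ne2$. This includes exponents below 1 and exponents on opposite sides of 2. We also give an explicit answer to Pisier's problem on the K-functional between $R\cap C$ and $R+C$. That answer rests on a noncommutative Khintchine inequality which holds pointwise for singular values.

## 1. Known results and new results

Let $M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. Let $L_0$ be the algebra of $\tau$-measurable operators, and let $\mu_s$ denote the generalized singular values [FK]. A projection $P$ is called *finite* if $\tau(P)<\infty$, and $P^\perp=1-P$.

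For a sequence $x=(x_n)$ in $L_0$, write $axb=(ax_nb)$ and
$$\|x\|_2^2=\sum_n\|x_n\|_2^2,\qquad r_s(x)=\sup_m\mu_s\Big(\Big(\sum_{n\le m}x_nx_n^*\Big)^{1/2}\Big),\qquad c_s(x)=r_s\big((x_n^*)\big).$$
If $r_s(x)<\infty$ for all $s>0$, then $r(x)$ is the singular value function of $(\sum x_nx_n^*)^{1/2}\in L_0$.

For a symmetric function space $E$, the spaces $E(R)$ and $E(C)$ have quasi-norms $\|r(x)\|_E$ and $\|c(x)\|_E$. We put
$$K_t(x;X_0,X_1)=\inf\{\|y\|_{X_0}+t\|z\|_{X_1}:x=y+z\},$$
with $\inf\emptyset=\infty$. Lorentz exponents satisfy $0<p<\infty$, $0<q\le\infty$, or $p=q=\infty$.

### What was known

The main theorem of [P1] (Theorem 3.1) states that $K_t(x;L_\infty(R),L_\infty(C))$ is within a factor 2 of
$$\sup_{P,Q}\frac{\|PxQ\|_2}{\max\{\tau(P)^{1/2},\,t^{-1}\tau(Q)^{1/2}\}}.$$
Theorem 3.5 there extends this to $(L_{p_0,\infty}(R),L_{p_1,\infty}(C))$ for $p_0,p_1>2$, and the $(\theta,\infty)$ interpolation spaces are deduced. The commutative version, which goes back to a lemma of Varopoulos, is in [P2]. I know of no such formula outside this weak-type range.

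Pisier also asked for an explicit description of the K-functional of
$$A_0=L_\infty(R)\cap L_\infty(C),\qquad A_1=L_1(R)+L_1(C)$$
([P1], Problem at the end of §4). This couple governs the noncommutative Khintchine inequalities, which are due to Lust-Piquard and Pisier for $p\ge1$ [LP, LPP] and to Pisier and Ricard for $0<p<1$ [PR].

The strongest results I know in this direction are Cadilhac's [C]; see also [CR].

- For each fixed $p>0$, he proves the lower Khintchine inequality at the level of $K_t(\cdot\,;L_p,L_\infty)$, with a constant depending on $p$.
- He obtains a deterministic equivalent for free sums, expressed through an optimal decomposition of $x$ in $A_1$.

Pointwise upper bounds for free sums are due to Dirksen and Ricard [DR].

### The main theorem

Let $X_0=L_{p_0,q_0}(R)$ and $X_1=L_{p_1,q_1}(C)$, with $p_0,p_1\neq2$. Put $\alpha_j=\frac12-\frac1{p_j}$. For $u>0$ define the sets of projections
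$$\mathcal P_j(u)=\begin{cases}\{P:\tau(P)\le u^{1/\alpha_j}\},&p_j>2,\\ \{P:\tau(P^\perp)\le u^{1/\alpha_j}\},&p_j<2.\end{cases}$$
With $P$ ranging over $\mathcal P_0(u)$ and $Q$ over $\mathcal P_1(v)$, put
$$N(u,v)=\begin{cases}\sup_P\sup_Q\|PxQ\|_2,&p_0,p_1>2,\\ \inf_P\sup_Q\|PxQ\|_2,&p_0<2<p_1,\\ \inf_Q\sup_P\|PxQ\|_2,&p_1<2<p_0,\\ \inf_P\inf_Q\|PxQ\|_2,&p_0,p_1<2.\end{cases}$$
In every case $N$ is nondecreasing in each variable, hence Lebesgue measurable. Let $\nu$ be the measure $\frac{dh}h\,dw$ on $(0,\infty)^2$, and define
$$\Omega(a,b)=\nu\Big\{(h,w):N\Big(\frac{h}{a\,w^{1/q_0}},\frac{h}{b\,w^{1/q_1}}\Big)>h\Big\},\qquad k_t(x)=\inf\{\lambda>0:\Omega(\lambda,\lambda/t)\le1\}.$$

**Theorem A.** *For every sequence $x$ in $L_0$ and every $t>0$,*
$$K_t(x;X_0,X_1)\approx k_t(x),\tag{1}$$
*with constants depending only on $p_0,q_0,p_1,q_1$. If $q_0=q_1=q$, then*
$$k_t(x)=\Big\|\frac{N(u,tu)}u\Big\|_{L_q(du/u)}.\tag{2}$$
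*For arbitrary $q_0,q_1$, if $0<\theta<1$ and $\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}$, then*
$$\|x\|_{(X_0,X_1)_{\theta,q}}\approx\Big\|\frac{N(u,v)}{u^{1-\theta}v^\theta}\Big\|_{L_q(\frac{du}u\frac{dv}v)}.\tag{3}$$

For $p_0,p_1>2$ and $q=\infty$, (2) is exactly Pisier's expression.

Since $L_2(R)=L_2(C)$, a couple with an $L_2$ endpoint consists of two row spaces or two column spaces, and its K-functional is classical. Thus Theorem A completes the computation for $(L_{p_0}(R),L_{p_1}(C))$ for **all** $0<p_0,p_1\le\infty$.

Theorem A does not cover the endpoints $L_{2,q}$ with $q\ne2$. For those, and for all other symmetric spaces, we have a less explicit description.

**Theorem B.** *Let $a,b\in L_0$ be positive, and suppose that*
$$\|PxQ\|_2^2\le\|Pa\|_2^2+\|bQ\|_2^2\quad\text{for all finite projections }P,Q.\tag{4}$$
*Then $x=y+z$ with $\sum y_ny_n^*\le a^2$ and $\sum z_n^*z_n\le b^2$.*

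*Consequently, for all symmetric quasi-normed spaces $E,F$, the infimum of $\|a\|_E+t\|b\|_F$ subject to (4) lies between $K_t(x;E(R),F(C))$ and $\sqrt2\,K_t(x;E(R),F(C))$.*

Scalar $a,b$ recover the hard direction of [P1, Theorem 3.1], with the same constant 2.

### The Khintchine inequality and Pisier's problem

Put
$$\|x\|_\cap=\max\Big\{\Big\|\sum x_nx_n^*\Big\|,\Big\|\sum x_n^*x_n\Big\|\Big\}^{1/2},\qquad \kappa_s(x)=\inf\{\|PxP\|_\cap:\tau(P^\perp)\le s\}.$$

**Theorem C.** *Let $(\xi_n)$ be Rademacher variables or free Haar unitaries. Let $x$ be a finite sequence in $L_0$, and let $S=\sum\xi_n\otimes x_n$.*

1. *For all $s>0$, $\kappa_{50s}(x)\le3\mu_s(S)$.*
2. *There is a single decomposition $x=y+z$ such that*
$$\max\{r_{200s}(y),\,c_{200s}(z)\}\le12\,\mu_s(S)\quad\text{for all }s>0.$$
3. *In the free case, $\mu_{2s}(S)\le2\kappa_s(x)$ for all $s>0$.*
4. *For $0<p<\infty$ and $0<q\le\infty$, $\|S\|_{p,q}\approx\|\kappa(x)\|_{p,q}$.*

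Part 2 is the $p=0$ endpoint of the results of [PR] and [C]. It gives
$$\|x\|_{L_p(R)+L_p(C)}\le24\cdot200^{1/p}\,\|S\|_p\qquad(0<p<\infty).$$
For Rademacher variables, exponential growth in $1/p$ is necessary: the scalar example $x=(1,1)$ forces the constant to be at least $2^{1/p-1/2}$. I know of no earlier upper bound of the form $C^{1/p}$.

**Theorem D.** *For every sequence $x$ in $L_0$ and every $t>0$,*
$$\frac1{375}\int_0^t\kappa_s(x)\,ds\le K_t(x;A_1,A_0)\le65\int_0^t\kappa_s(x)\,ds.$$

Pisier states his problem with compact operators in $A_0$. By [P1, Remark 4.2], this does not change the K-functional.

## 2. A splitting lemma

A *test system* $(\mathcal P,\varphi)$ is a family of projections with a function $\varphi:\mathcal P\to[0,\infty)$, of one of three kinds.

**(a)** $\mathcal P$ consists of all finite projections, and $\varphi(P)=\Lambda(\tau(P))$. Here $\Lambda$ is continuous, concave and nondecreasing, with $\Lambda(0)=0$.

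**(b)** $\mathcal P=\{0\}\cup\{P_j:j\in\mathbb Z\}$, where $P_j$ increases and $\tau(P_j^\perp)\to0$ as $j\to\infty$. The function $\varphi$ is arbitrary, with $\varphi(0)=0$.

**(c)** $\varphi(P)=\|Pa\|_2^2$ for a positive $a\in L_0$. The family $\mathcal P$ consists of the finite projections dominated by $1_{[0,m]}(a)$ for some $m$.

In each case $\mathcal P$ is closed under finite joins and has supremum 1. Moreover, let $f=\sum\pi_iP_i$ be a finite combination with $\pi_i\ge0$ and $P_i\in\mathcal P$. Then $1_{\{f>\gamma\}}\in\mathcal P$ for $\gamma>0$, and
$$\int_0^\infty\varphi(1_{\{f>\gamma\}})\,d\gamma\le\sum_i\pi_i\varphi(P_i).\tag{5}$$

Indeed, equality holds in (b) because the projections form a chain, and in (c) by linearity. In (a), first take $\Lambda=\min(s,\cdot)$. The left side is then $\int_0^s\mu(f)$, which is subadditive in $f$ [FK]. On a bounded interval, a general $\Lambda$ is a uniform limit of positive combinations of such functions.

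**Lemma 1.** *Let $(\mathcal P,\varphi)$ and $(\mathcal Q,\psi)$ be test systems, possibly of different kinds. Suppose that*
$$\|PxQ\|_2^2\le\varphi(P)+\psi(Q)\qquad(P\in\mathcal P,\ Q\in\mathcal Q).$$
*Then $x=y+z$, with $\|Py\|_2^2\le\varphi(P)$ and $\|zQ\|_2^2\le\psi(Q)$ for all $P\in\mathcal P$ and $Q\in\mathcal Q$. If the first system is of kind (c), then $\sum y_ny_n^*\le a^2$. The analogous statement holds for $z$.*

The level-set computation in Step 1 follows [P1, P2]. Concave functions as in (a) appear, in the commutative case, in a remark of [P2].

*Proof.* **Step 1: finitely many tests.** Fix finitely many $P_i\in\mathcal P$ and $Q_j\in\mathcal Q$, with joins $P_*$ and $Q_*$. By hypothesis, $x^0=P_*xQ_*$ belongs to the Hilbert space $\mathcal H=\ell_2(L_2(M))$.

Let $B$ be the closed ball of radius $\|x^0\|_2$ in $\mathcal H$. For $y\in B$ and a probability vector $(\pi,\sigma)$, put
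$$\mathcal L(y;\pi,\sigma)=\sum_i\pi_i\big(\|P_iy\|_2^2-\varphi(P_i)\big)+\sum_j\sigma_j\big(\|(x^0-y)Q_j\|_2^2-\psi(Q_j)\big).$$

Fix $(\pi,\sigma)$, and let $f=\sum\pi_iP_i$ and $g=\sum\sigma_jQ_j$. Left multiplication $L_f$ and right multiplication $R_g$ are commuting positive operators on $\mathcal H$. For $y=1_{\{L_f\le R_g\}}x^0\in B$, we have
$$\begin{aligned}\langle L_fy,y\rangle+\langle R_g(x^0-y),x^0-y\rangle&=\langle\min(L_f,R_g)x^0,x^0\rangle\\&=\int_0^\infty\|1_{\{f>\gamma\}}\,x\,1_{\{g>\gamma\}}\|_2^2\,d\gamma.\end{aligned}$$
The hypothesis and (5) therefore give $\mathcal L(y;\pi,\sigma)\le0$.

The function $\mathcal L$ is convex and weakly lower semicontinuous in $y$, and affine in $(\pi,\sigma)$. The ball $B$ is weakly compact. By the minimax theorem, some $y^0\in B$ satisfies $\mathcal L(y^0;\pi,\sigma)\le0$ for all $(\pi,\sigma)$. Then
$$y=y^0+P_*^\perp x,\qquad z=x^0-y^0+P_*xQ_*^\perp$$
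is a decomposition of $x$ that passes all the chosen tests.

**Step 2: limits.** Take an ultrafilter on the directed set of finite collections of tests, containing all tails. Let $Y_P$ and $Z_Q$ be the weak limits in $\mathcal H$ of $Py$ and $zQ$. Then
$$\|Y_P\|_2^2\le\varphi(P),\qquad PY_{P'}=Y_P\ \ (P\le P'),\qquad Y_PQ+PZ_Q=PxQ,$$
and $Z_Q$ has the analogous properties. We construct a sequence $y$ in $L_0$ with $Py=Y_P$ for all $P\in\mathcal P$.

*Kind (a).* Fix $\lambda>\Lambda(1)^{1/2}$. Let $T$ be a coordinate of $Y_P$, and let $e=1_{(\lambda,\infty)}(|T^*|)\le P$. Then
$$\lambda^2\tau(e)\le\|eT\|_2^2\le\Lambda(\tau(e))\le\Lambda(1)\max\{1,\tau(e)\}.$$
Hence $\tau(e)\le1$ and $\|eT\|_2^2\le\Lambda(1)$. Also $\|e^\perp T\|\le\lambda$.

Along an ultrafilter containing the tails of $\mathcal P$, take the weak $L_2$ limit of $eT$ and the weak\* limit of $e^\perp T$. Their sum defines the corresponding coordinate of $y$. Multiplication by a finite projection is weak\*-to-weak continuous from $M$ to $L_2$, so $Py=Y_P$.

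*Kind (b).* For $i\ge j$ we have $P_j(Y_{P_i}-Y_{P_j})=0$. Thus $Y_{P_j}$ is coordinatewise Cauchy in measure. Let $y$ be its limit.

*Kind (c).* Testing against all subprojections of $P$ gives
$$\sum_n(Y_P)_n(Y_P)_n^*\le Pa^2P.$$
Since $Pa$ is bounded, Douglas factorization gives $Y_P=PaV_P$ for a row contraction $V_P$ over $M$. Let $V$ be a weak\* cluster point of the net $(V_P)$, and put $y=aV$. Then $Py=Y_P$ and $\sum y_ny_n^*\le a^2$.

Construct $z$ symmetrically. Then $P(x-y-z)Q=0$ for all $P\in\mathcal P$ and $Q\in\mathcal Q$. Both families have supremum 1, so $x=y+z$. ∎

*Proof of Theorem B.* Apply Lemma 1 with two systems of kind (c). Conversely, if $x=y+z$, then $\|PxQ\|_2\le\|Py\|_2+\|zQ\|_2$. So (4) holds with $a^2=2\sum y_ny_n^*$ and $b^2=2\sum z_n^*z_n$. ∎

## 3. Proof of Theorem A

Constants in this section depend only on the exponents.

### 3.1. Preliminaries

We use four facts about a sequence $y$, together with their column versions.

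**(F1)** $\|Py\|_2^2\le\int_0^{\tau(P)}r(y)^2$.

**(F2)** If $\Lambda$ is as in (a) and $\|Py\|_2^2\le\Lambda(\tau(P))$ for all finite $P$, then $\int_0^sr(y)^2\le\Lambda(s)$ for all $s$.

Both follow from the standard identity
$$\int_0^s\mu(T)=\sup\{\tau(T^{1/2}gT^{1/2}):0\le g\le1,\ \tau(g)\le s\}\qquad(T\ge0).$$
For (F2), write $g=\int_0^11_{\{g>\gamma\}}\,d\gamma$ and use Jensen's inequality.

**(F3)** If $r(y)$ is finite, then for each $s>0$ there is $P$ with $\tau(P^\perp)\le s$ and $\|Py\|_2^2\le2\int_{s/2}^\infty r(y)^2$.

Take the spectral projection of $(\sum y_ny_n^*)^{1/2}$ for $[0,r_s(y)]$. It satisfies $\|Py\|_2^2\le s\,r_s(y)^2+\int_s^\infty r(y)^2$.

**(F4)** If $\tau(P^\perp)\le s$, then $\int_s^\infty r(y)^2\le\|Py\|_2^2$.

This follows from $r_{s+s'}(y)\le r_{s'}(Py)$.

Define
$$\Phi_0(s)^2=\begin{cases}\int_0^sr(y)^2,&p_0>2,\\[2pt] 2\int_{s/2}^\infty r(y)^2,&p_0<2,\end{cases}\qquad\Psi_0(u)=\Phi_0(u^{1/\alpha_0}).$$
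Define $\Psi_1$ in the same way from $c(z)$ and $p_1$. Both $\Psi_j$ are nondecreasing.

Write $[\Psi]_q=\|\Psi(u)/u\|_{L_q(du/u)}$. Hardy's inequality gives
$$[\Psi_0]_{q_0}\approx\|y\|_{X_0},\qquad[\Psi_1]_{q_1}\approx\|z\|_{X_1}.\tag{6}$$
To check this for all $q_0>0$, note first that $\Phi_0(s)\ge s^{1/2}r_s(y)$. Conversely,
$$2^{-j\alpha_0}\Phi_0(2^j)\lesssim\sum_i2^{-|\alpha_0||i-j|}\,2^{i/p_0}r_{2^i}(y),$$
and convolution with a geometrically decaying sequence is bounded on every $\ell_q$.

Finally, the substitution $u=h/(aw^{1/q})$ gives, for nondecreasing $\Psi$,
$$\nu\Big\{(h,w):\Psi\Big(\frac h{aw^{1/q}}\Big)>h\Big\}=\Big(\frac{[\Psi]_q}a\Big)^q.\tag{7}$$
For $q=\infty$, the right side means $0$ if $[\Psi]_\infty\le a$ and $\infty$ otherwise. Taking $\Psi(u)=N(u,tu)$ proves (2).

### 3.2. The inequality $k_t\lesssim K_t$

Let $x=y+z$ with $y\in X_0$ and $z\in X_1$. We have $\|PxQ\|_2\le\|Py\|_2+\|zQ\|_2$. Use (F3) to choose each projection over which an infimum is taken, and (F1) for the others. This gives
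$$N(u,v)\le\Psi_0(u)+\Psi_1(v).$$
If the left side exceeds $h$, then one term on the right exceeds $h/2$. By (7),
$$\Omega(\lambda,\lambda/t)\le\Big(\frac{2[\Psi_0]_{q_0}}\lambda\Big)^{q_0}+\Big(\frac{2t[\Psi_1]_{q_1}}\lambda\Big)^{q_1}.$$
By (6), $k_t(x)\lesssim\|y\|_{X_0}+t\|z\|_{X_1}$.

### 3.3. The inequality $K_t\lesssim k_t$

The functional $k_t$ is homogeneous, because $\nu$ is invariant under dilations of $h$. It therefore suffices to assume $\Omega(1,1/t)\le1$ and prove $K_t(x;X_0,X_1)\lesssim1$.

**Step 1: choice of scales.** For fixed $h$, the set
$$\{w>0:N(hw^{-1/q_0},\,thw^{-1/q_1})>h\}$$
is an initial interval. Its length $\omega(h)$ satisfies $\int\omega(h)\,dh/h\le1$. We can thus choose $h_k\in[2^{k-1},2^k]$, for $k\in\mathbb Z$, with $\sum_k\omega(h_k)\le2$.

Fix $\delta>0$ with $\delta/q_j\le\min\{1/2,\,2/p_j\}$ for $j=0,1$. Put
$$w_k=2^{-\delta|k|}+\sum_i2^{-\delta|k-i|}\omega(h_i).$$
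Then $w_k>\omega(h_k)$, $\sum w_k\lesssim1$, and $2^{-\delta}\le w_{k+1}/w_k\le2^\delta$.

Set $u_k=2^{k-1}w_k^{-1/q_0}$ and $v_k=t\,2^{k-1}w_k^{-1/q_1}$. Using the monotonicity of $N$, we obtain
$$N(u_k,v_k)\le2^k,\qquad\|(2^k/u_k)\|_{\ell_{q_0}}\lesssim1,\qquad t\,\|(2^k/v_k)\|_{\ell_{q_1}}\lesssim1.\tag{8}$$
The ratios $u_{k+1}/u_k$ and $v_{k+1}/v_k$ lie in $[2^{1/2},2^{3/2}]$.

If the definition of $N(u_k,v_k)$ contains an infimum, choose projections that achieve a value at most $2^{k+1}$. Call them $P_k'$ if $p_0<2$ and $Q_k'$ if $p_1<2$. If both occur, choose them jointly.

**Step 2: the test systems.** Put $s_k=u_k^{1/\alpha_0}$.

Suppose $p_0>2$. The choice of $\delta$ gives $u_{k+1}/u_k\ge2^{1-2/p_0}$, so $s_{k+1}\ge4s_k$. Use the system of kind (a) with
$$\Lambda(s)=\inf_k4^{k+1}(1+s/s_k).$$
Clearly $\Lambda(s_j)\le8\cdot4^j$. Also $\Lambda(s)\ge4^j$ for $s\ge s_{j-1}$. To see this, use the first summand when $k\ge j-1$, and the second summand when $k<j-1$.

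Say that $P$ has *level* $j$ if $s_{j-1}<\tau(P)\le s_j$. Such a projection satisfies $\varphi(P)\ge4^j$ and belongs to $\mathcal P_0(u_k)$ for all $k\ge j$.

Suppose instead that $p_0<2$. Then $s_k$ decreases geometrically. Put $P_j=\bigwedge_{k\ge j}P_k'$. These projections increase, and
$$\tau(P_j^\perp)\le\sum_{k\ge j}s_k\le Cs_j.$$
Use the system of kind (b), with $\varphi(P)=\inf\{4^j:P_j=P\}$ for $P\neq0$. Say that $P_j$ has level $j$.

Define $(\mathcal Q,\psi)$ and its levels in the same way, using $v_k$ and $p_1$.

**Step 3: splitting.** Let $P$ have level $i$ and $Q$ have level $j$, and put $k=\max(i,j)$. If $p_0>2$, then $P\in\mathcal P_0(u_k)$. If $p_0<2$, then $P\le P'_k$. The corresponding statements hold for $Q$. In all four cases,
$$\|PxQ\|_2^2\le4^{k+1}\le4(4^i+4^j).$$
Hence $x/2$ satisfies the hypothesis of Lemma 1. We obtain $x=y+z$ with
$$\|Py\|_2^2\le4\varphi(P),\qquad\|zQ\|_2^2\le4\psi(Q).$$

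Apply (F2) if $p_0>2$, and (F4) if $p_0<2$. In either case there is a constant $\beta>0$ such that
$$\Psi_0(\beta u_k)\lesssim2^k\qquad(k\in\mathbb Z).$$
The function $\Psi_0$ is nondecreasing, and the ratios $u_{k+1}/u_k$ lie in $[2^{1/2},2^{3/2}]$. So (6) and (8) give
$$\|y\|_{X_0}\approx[\Psi_0]_{q_0}\lesssim\|(2^k/u_k)\|_{\ell_{q_0}}\lesssim1.$$
Likewise $t\|z\|_{X_1}\lesssim1$. This proves (1).

### 3.4. The interpolation spaces

If $q=\infty$, then $q_0=q_1=\infty$, and (3) follows from (1) and (2).

Let $q<\infty$. The definition of $k_t$, with $a=\lambda$ and $b=\lambda/t$, gives
$$I:=\int_0^\infty(t^{-\theta}k_t(x))^q\,\frac{dt}t=q\iint(a^{1-\theta}b^\theta)^q\,1_{\{\Omega(a,b)>1\}}\,\frac{da}a\frac{db}b.$$
Rescaling $w$ shows that $\Omega(\gamma^{1/q_0}a,\gamma^{1/q_1}b)=\Omega(a,b)/\gamma$.

Substitute $a=\gamma^{1/q_0}\sigma^\theta$ and $b=\gamma^{1/q_1}\sigma^{\theta-1}$. In logarithmic coordinates the Jacobian has absolute value $1/q$, and $(a^{1-\theta}b^\theta)^q=\gamma$. Therefore
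$$I=\int_0^\infty\Omega(\sigma^\theta,\sigma^{\theta-1})\,\frac{d\sigma}\sigma.$$

Insert the definition of $\Omega$. For fixed $h$, substitute $u=hw^{-1/q_0}\sigma^{-\theta}$ and $v=hw^{-1/q_1}\sigma^{1-\theta}$. Then
$$dw\,\frac{d\sigma}\sigma=q\Big(\frac h{u^{1-\theta}v^\theta}\Big)^q\frac{du}u\frac{dv}v.$$
Integrating against $dh/h$ over $0<h<N(u,v)$ yields
$$I=\iint\Big(\frac{N(u,v)}{u^{1-\theta}v^\theta}\Big)^q\frac{du}u\frac{dv}v.$$
Together with (1), this proves (3). ∎

## 4. Proof of Theorem C

Both systems $(\xi_n)$ are orthonormal. For a finite sequence $b$ in $M\cap L_2$, they satisfy
$$\Big\|\sum\xi_n\otimes b_n\Big\|_4^4\le3\,\|b\|_\cap^2\,\|b\|_2^2.\tag{9}$$
Indeed, expanding the fourth moment bounds it by
$$\tau\Big(\big(\textstyle\sum b_nb_n^*\big)^2\Big)+\tau\Big(\big(\textstyle\sum b_n^*b_n\big)^2\Big)+\displaystyle\sum_{i,j}|\tau(b_ib_j^*b_ib_j^*)|.$$
The last sum is absent in the free case. It is at most $\sum_{i,j}\|b_ib_j^*\|_2^2=\tau((\sum b_n^*b_n)^2)$.

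**Lemma 2.** *For every $s>0$ there is a projection $P$ with $\tau(P^\perp)\le50s$ and $\|PxP\|_\cap\le3\mu_s(S)$.*

The proof combines a Paley–Zygmund argument with equation (10) below. That equation is the matrix Dyson equation of free probability [HRS], and is a regularized form of Gurvits's operator scaling [G]. No result from those papers is needed.

*Proof.* It suffices to treat bounded $x_n$ and obtain the bound $48s$. In general, choose a projection $e_0$ with $\tau(e_0^\perp)\le s$ such that every $e_0x_n$ is bounded. Apply the bounded case to $e_0x$, and intersect the resulting projection with $e_0$.

**Step 1: scaling.** Put $\eta(T)=\sum x_nTx_n^*$ and $\eta'(T)=\sum x_n^*Tx_n$. For $\lambda>0$, start from $G_{-1}=0$ and define, for $k\ge0$,
$$H_k=(1+\lambda^{-2}\eta'(G_{k-1}))^{-1},\qquad G_k=(1+\lambda^{-2}\eta(H_k))^{-1}.$$
Thus $H_0=1$, and
$$G_k=\Big[1+\eta\big((\lambda^2+\eta'(G_{k-1}))^{-1}\big)\Big]^{-1},\qquad H_{k+1}=\Big[1+\eta'\big((\lambda^2+\eta(H_k))^{-1}\big)\Big]^{-1}.$$
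The right sides are nondecreasing both in the operator argument and in $\lambda$. By induction, $G_k$ increases in $k$, $H_k$ decreases in $k$, and both are nondecreasing in $\lambda$.

For $k\ge0$, all these operators lie between $(1+\lambda^{-2}\|x\|_\cap^2)^{-1}$ and $1$. Their strong limits $G=G(\lambda)$ and $H=H(\lambda)$ therefore satisfy
$$G^{-1}=1+\lambda^{-2}\eta(H),\qquad H^{-1}=1+\lambda^{-2}\eta'(G).\tag{10}$$
For $b=\lambda^{-1}G^{1/2}xH^{1/2}$, this says
$$\sum b_nb_n^*=1-G,\qquad\sum b_n^*b_n=1-H.$$
In particular, $\|b\|_\cap\le1$.

**Step 2: a trace estimate.** Suppose $\lambda\ge2\mu_s(S)$. Let $e=1_{[0,1/2)}(G)$ and $f=1_{[0,1/2)}(H)$. For a finite projection $e'\le e$, put
$$V=\sum\xi_n\otimes e'b_n=\lambda^{-1}e'G^{1/2}SH^{1/2},\qquad m=\|V\|_2^2.$$
Then $m=\tau(e'(1-G))\ge\tau(e')/2$, and (9) gives $\|V\|_4^4\le3m$.

Also $\mu_s(V)\le1/2$, and $\mu(V)$ vanishes beyond $\tau(e')$. By Cauchy–Schwarz,
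$$m\le\int_0^s\mu(V)^2+\frac{\tau(e')}4\le\sqrt{3ms}+\frac m2.$$
Thus $m\le12s$ and $\tau(e')\le24s$. By semifiniteness and symmetry,
$$\tau(e)\le24s,\qquad\tau(f)\le24s.\tag{11}$$

**Step 3: the remaining corner.** Since $f^\perp\le2H$, equation (10) gives
$$e^\perp\eta(f^\perp)e^\perp\le2\lambda^2e^\perp(G^{-1}-1)\le2\lambda^2.$$
Symmetrically, $f^\perp\eta'(e^\perp)f^\perp\le2\lambda^2$. Hence $P=e^\perp\wedge f^\perp$ satisfies $\tau(P^\perp)\le48s$ and $\|PxP\|_\cap\le\sqrt2\lambda$. If $\mu_s(S)>0$, take $\lambda=2\mu_s(S)$.

If $\mu_s(S)=0$, then (11) holds for all $\lambda>0$. As $\lambda\downarrow0$, the operators $G(\lambda)$ and $H(\lambda)$ decrease strongly to limits $G(0)$ and $H(0)$. From $\|b\|_\cap\le1$ we get $G(0)^{1/2}xH(0)^{1/2}=0$.

Let $\chi(\gamma)=(1-2\gamma)_+$. Lower semicontinuity of the trace gives
$$\tau(\ker G(0))\le\tau(\chi(G(0)))\le\liminf_{\lambda\to0}\tau(\chi(G(\lambda)))\le24s.$$
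The same holds for $H(0)$. Let $P$ be the meet of the supports of $G(0)$ and $H(0)$. Then $\tau(P^\perp)\le48s$ and $PxP=0$. ∎

The next lemma is a triangular splitting along a nest, a device familiar from noncommutative martingale theory [R].

**Lemma 3.** *Let $x$ be any sequence in $L_0$, and let $\rho:(0,\infty)\to[0,\infty)$ be nonincreasing. Suppose that for each $s>0$ there is a projection $P(s)$ with $\tau(P(s)^\perp)\le s$ and $\|P(s)xP(s)\|_\cap\le\rho(s)$. Then $x=y+z$ with*
$$\max\{r_{4s}(y),\,c_{4s}(z)\}\le4\rho(s)\qquad(s>0).$$

*Proof.* For $j,k\in\mathbb Z$, put
$$e_j=\bigwedge_{i\le j}P(2^i),\qquad f_k=\bigvee\{e_j:\rho(2^j)\le2^k\}.$$
The $e_j$ decrease, with $\tau(e_j^\perp)\le2^{j+1}$ and $\|e_jxe_j\|_\cap\le\rho(2^j)$. The $f_k$ increase, and $\tau(f_k^\perp)\to0$ as $k\to\infty$.

We have $\|f_kxf_k\|_\cap\le2^k$. This is immediate if the set of indices defining $f_k$ is empty or has a least element. Otherwise that set is $\mathbb Z$ and $f_k=1$. The bound then follows because $e_jxe_j\to x$ coordinatewise in measure as $j\to-\infty$.

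Define
$$y=\sum_k(f_k-f_{k-1})\,x\,f_k,\qquad z=\sum_kf_{k-1}\,x\,(f_k-f_{k-1}).$$
The $k$-th terms have $\|\cdot\|_\cap$ norm at most $2^k$, so both series converge in norm at $-\infty$. They converge coordinatewise in measure at $+\infty$, because their tails have left or right support under $f_k^\perp$. Telescoping gives $y+z=x$.

Moreover, $\|f_ky\|_\cap\le2^{k+1}$ and $\|zf_k\|_\cap\le2^{k+1}$. Since $e_j\le f_k$ whenever $2^k\ge\rho(2^j)$, it follows that
$$\|e_jy\|_\cap\le4\rho(2^j),\qquad\|ze_j\|_\cap\le4\rho(2^j).$$
Given $s$, choose $j$ with $s\le2^j<2s$. Then $\tau(e_j^\perp)<4s$ and $\rho(2^j)\le\rho(s)$, which proves the claim. ∎

*Proof of Theorem C.* Part 1 follows from Lemma 2. Part 2 follows from Lemmas 2 and 3, with $\rho(s)=3\mu_{s/50}(S)$.

For part 3 we argue as in [DR]. If $\tau(P^\perp)\le s$, then $S-PSP=P^\perp S+PSP^\perp$ has support of trace at most $2s$. For free Haar unitaries, the Haagerup–Pisier inequality [HP] states that $\|\sum\xi_n\otimes b_n\|\le2\|b\|_\cap$. Hence $\mu_{2s}(S)\le2\|PxP\|_\cap$.

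For part 4, only the upper bound in the Rademacher case remains. Let $S'$ be the free sum with the same coefficients, and fix a finite $l>\max(p,2)$. For any projection $P$,
$$\|PSP\|_l\le C_l\max\{\|r(PxP)\|_l,\,\|c(PxP)\|_l\}\le C_l\|PS'P\|_l.$$
The first inequality is the noncommutative Khintchine inequality in $L_l$ [LP, LPP]. The second holds because the conditional expectation onto $M$ is contractive on $L_{l/2}$.

Choose $P$ with $\tau(P^\perp)\le s$ and $\|PxP\|_\cap\le\kappa_s(x)+\varepsilon$. By [HP] and part 3,
$$\mu_\sigma(PS'P)\le2\min\{\kappa_s(x)+\varepsilon,\ \kappa_{\sigma/2}(x)\}.$$
Also $\mu_{3s}(S)\le\mu_s(PSP)\le s^{-1/l}\|PSP\|_l$. Letting $\varepsilon\to0$, we obtain
$$\mu_{3s}(S)\le C_l'\Big(\kappa_s(x)^l+\frac1s\int_s^\infty\kappa_\sigma(x)^l\,d\sigma\Big)^{1/l}.$$
Since $l>p$, the dyadic Hardy argument used for (6) gives $\|S\|_{p,q}\lesssim\|\kappa(x)\|_{p,q}$. ∎

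## 5. Proof of Theorem D

**Upper bound.** Assume $\int_0^t\kappa(x)<\infty$, and let $\varepsilon>0$. Choose $P$ with $\tau(P^\perp)\le t$ such that $x^0=PxP$ satisfies $\|x^0\|_\cap\le\kappa_t(x)+\varepsilon$.

Put $x^1=x-x^0$. Since $Px^1P=0$, Lemma 3 applies to $x^1$ with
$$\rho(s)=2(\kappa_s(x)+\varepsilon)\,1_{(0,t)}(s).$$
It gives
$$\|x^1\|_{A_1}\le32\int_0^\infty\rho=64\int_0^t(\kappa_s(x)+\varepsilon)\,ds.$$
Add $t\|x^0\|_\cap$ and let $\varepsilon\to0$. This gives the constant 65.

**Lower bound.** For a finite sequence $w$, let $S(w)$ be its Rademacher sum. The easy half of the Khintchine inequality is $\|S(w)\|_1\le\|w\|_{A_1}$ [LPP]. Part 1 of Theorem C therefore gives
$$\int_0^\infty\kappa_s(w)\,ds\le150\,\|w\|_{A_1}.$$

For general $w\in A_1$, the tails of $w$ tend to zero in $A_1$. Split $w$ into consecutive finite blocks $w^1,w^2,\dots$ with
$$\|w^1\|_{A_1}\le\|w\|_{A_1},\qquad\|w^j\|_{A_1}\le4^{-j}\|w\|_{A_1}\quad(j\ge2).$$
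Taking meets of projections shows that $\kappa_s(w)\le\sum_j\kappa_{2^{-j}s}(w^j)$. Hence
$$\int_0^\infty\kappa_s(w)\,ds\le150\sum_j2^j\|w^j\|_{A_1}\le375\,\|w\|_{A_1}.$$

Finally, if $x=x^1+x^0$, then $\kappa_s(x)\le\kappa_s(x^1)+\|x^0\|_\cap$. Integrating over $(0,t)$ gives
$$\int_0^t\kappa_s(x)\,ds\le375\,\|x^1\|_{A_1}+t\|x^0\|_{A_0}.$$
Take the infimum over all decompositions. ∎

## References

[C] L. Cadilhac, *Noncommutative Khintchine inequalities in interpolation spaces of $L_p$-spaces*, Adv. Math. 352 (2019), 265–296.

[CR] L. Cadilhac, É. Ricard, *Sums of free variables in fully symmetric spaces*, arXiv:1911.06180.

[DR] S. Dirksen, É. Ricard, *Some remarks on noncommutative Khintchine inequalities*, arXiv:1108.5332.

[FK] T. Fack, H. Kosaki, *Generalized s-numbers of τ-measurable operators*, Pacific J. Math. 123 (1986).

[G] L. Gurvits, *Classical complexity and quantum entanglement*, J. Comput. System Sci. 69 (2004).

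[HP] U. Haagerup, G. Pisier, *Bounded linear operators between C\*-algebras*, Duke Math. J. 71 (1993).

[HRS] J. W. Helton, R. Rashid Far, R. Speicher, *Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints*, Int. Math. Res. Not. (2007).

[LP] F. Lust-Piquard, *Inégalités de Khintchine dans $C_p$ $(1<p<\infty)$*, C. R. Acad. Sci. Paris 303 (1986).

[LPP] F. Lust-Piquard, G. Pisier, *Non commutative Khintchine and Paley inequalities*, Ark. Mat. 29 (1991), 241–260.

[P1] G. Pisier, *Real interpolation between row and column spaces*, arXiv:1109.1860.

[P2] G. Pisier, *Real interpolation and transposition of certain function spaces*, arXiv:1109.1006.

[PR] G. Pisier, É. Ricard, *The non-commutative Khintchine inequalities for $0<p<1$*, arXiv:1412.0222.

[R] N. Randrianantoanina, *A weak type inequality for non-commutative martingales and applications*, Proc. London Math. Soc. 91 (2005).
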